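\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\title[The unstable Pontryagin--Thom theorem by folding]{A short proof of the unstable Pontryagin--Thom theorem by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\begin{abstract}
Let $\xi\to X$ be a real vector bundle of rank $m>n\geq0$. Kuroda proved that $\pi_{n-m}(X^{-\xi})$ is the bordism group of closed $n$-manifolds $M$ with a map $g\colon M\to X$ and an actual isomorphism $TM\oplus\R^{m-n}\cong g^*\xi$. We give a short proof. In the critical case $m=n+1$, we deform the structure on a stable bordism until it folds along a hypersurface, and we cut along the fold. Both pieces are then bordisms with actual structures. Apart from the classical Pontryagin--Thom theorem, the proof uses only transversality, the lifting and extension of homotopies, and Hopf's degree theorem. The same construction shows that equivalent manifolds are joined by a single bordism unless $(n,m)=(1,2)$.
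\end{abstract}

\maketitle

\section{Introduction}

The theorem of Pontryagin and Thom describes the homotopy groups of a Thom spectrum in terms of manifolds \cite{Thom54,Rudyak98}. These manifolds carry bundle isomorphisms which are given only after adding trivial summands. Geometric data, such as vector fields and plane fields, live on bundles of a fixed rank, so it is useful to know when the extra summands can be omitted.

Fix integers $0\leq n<m$ and a real vector bundle $\xi\to X$ of rank $m$. A \emph{$\xi$-structure} on a closed smooth $n$-manifold $M$ is a map $g\colon M\to X$ together with an isomorphism $TM\oplus\R^{m-n}\cong g^*\xi$. A \emph{direct bordism} $M_0\to M_1$ is a bordism $W$ with a map $h\colon W\to X$ and an isomorphism $TW\oplus\R^{m-n-1}\cong h^*\xi$ extending the structures at its ends. Let $\Omega_n(X;\xi)$ be the set of classes for the equivalence relation that direct bordisms generate. Definition~\ref{def:actual} gives the details. The subject of this note is the following theorem of Kuroda.

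\begin{thm}[{\cite[Theorem~1.1]{Kuroda26}}]\label{thm:main}
For all $0\leq n<m$ and every real vector bundle $\xi\to X$ of rank $m$, the monoid $\Omega_n(X;\xi)$ is a group, and stabilization followed by the Pontryagin--Thom construction is a natural isomorphism
\[
\Omega_n(X;\xi)\xrightarrow{\ \cong\ }\pi_{n-m}(X^{-\xi}).
\]
\end{thm}

Special cases were known earlier. Ebert \cite[Theorem~A.1]{Ebert13} identified $\pi_0MTSO(n)$ with the bordism group of Reinhart \cite{Reinhart63}, and B\"okstedt and Svane \cite{BS14} treated bordisms with several vector fields.

Surjectivity in Theorem~\ref{thm:main} is a matter of general position, and so is injectivity for $m\geq n+2$. The difficulty is injectivity for $m=n+1$, where a stable bordism need not carry an actual structure with the prescribed boundary values. Kuroda gives two proofs. The first punctures the bordism and shows that the new boundary spheres represent zero. It identifies the kernel of $\pi_nSO(n+1)\to\pi_nSO$, determines how reversing the normal acts on this kernel, constructs caps for two of the framed spheres, and reaches the others by a pair-of-pants relation. The case $n=0$ is treated separately. The second proof rests on the theorem of Galatius, Madsen, Tillmann and Weiss on the homotopy type of the cobordism category \cite{GMTW09}.

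Our proof needs neither the cobordism category nor any analysis of framings of spheres. The extra trivial line on a stable bordism $W$ determines a nowhere-zero section $(c,t)$ of $TW\oplus\R$. By Hopf's degree theorem, we can deform this section until the vector field $c$ is transverse to the hypersurface $\Sigma=\{t=0\}$. One formula, \eqref{eq:psi} below, then gives actual structures on $\{t\geq0\}$ and on $\{t\leq0\}$, and these induce the same structure on $\Sigma$. Thus $W$ itself, cut in two, is the required zigzag. The argument is the same for every $n\geq0$, and it yields a more precise statement.

\begin{prop}\label{prop:zigzag}
Let $M_0$ and $M_1$ be closed $n$-manifolds with $\xi$-structures having the same image in $\pi_{n-m}(X^{-\xi})$.
\begin{enumerate}
\item[(a)] There are a closed $n$-manifold $\Sigma$ with a $\xi$-structure, possibly empty, and direct bordisms $M_0\to M_1\sqcup\Sigma$ and $\varnothing\to\Sigma$.
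\item[(b)] If $(n,m)\neq(1,2)$, there is a direct bordism $M_0\to M_1$. In particular, direct bordism is then an equivalence relation.
\end{enumerate}
\end{prop}

Part (a) is the injectivity in Theorem~\ref{thm:main}. Part (b) recovers the positive assertion of \cite[Proposition~1.2]{Kuroda26} and is not needed for the theorem. Its hypothesis cannot be dropped, by \cite[Example~4.6]{BS14}.

The reductions in Sections~\ref{subsec:cancel} and~\ref{subsec:reduce} are standard. They appear in obstruction-theoretic form in \cite{Kuroda26}, as does the concentration of the obstruction in disks. Regluing a tangent bundle by the normal reflection along a hypersurface comes from the theory of fold maps \cite{Eliashberg70,CGW00}. The closest precedent for our key step is due to Cannas da Silva \cite[Section~4]{Cannas10}. On a closed oriented manifold of even dimension, she realizes a bundle stably isomorphic to the tangent bundle as such a folded tangent bundle, and she corrects its Euler number by adding spheres on one side of the fold or the other. Lemma~\ref{lem:fold} uses the same device for sections, relative to the boundary and with no hypothesis on orientation or parity. The step added here is to read a folded structure as a pair of direct bordisms (Lemma~\ref{lem:cut}). The use of a torus in part (b) follows \cite{BS14,Kuroda26}.

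Section~\ref{sec:prelim} contains the definitions and the classical theorem. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:zigzag}(a), and Section~\ref{sec:single} proves Proposition~\ref{prop:zigzag}(b).

\section{Actual and stable tangential bordism}\label{sec:prelim}

We adopt the definitions of \cite{Kuroda26}. In particular, $X$ has the homotopy type of a CW complex and $\xi$ is numerable. Manifolds are smooth and compact, bundle isomorphisms are continuous, and $\R^j$ also denotes the trivial bundle of rank $j$. We put $k=m-n\geq1$.

\begin{defi}\label{def:actual}
A \emph{$\xi$-structure} on a manifold $V$ of dimension $d\leq m$ is a pair $(g,\phi)$, where $g\colon V\to X$ is continuous and $\phi\colon TV\oplus\R^{m-d}\to g^*\xi$ is an isomorphism.

Let $M_0$ and $M_1$ be closed $n$-manifolds with $\xi$-structures $(g_i,\phi_i)$. A \emph{direct bordism} $M_0\to M_1$ is an $(n+1)$-manifold $W$ with $\partial W=M_0\sqcup M_1$ and a $\xi$-structure that restricts to $(g_i,\phi_i)$ on $M_i$. To restrict, we identify
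\[
TW|_{M_i}\oplus\R^{k-1}=TM_i\oplus\R^k
\]
by letting a normal vector span the first summand of $\R^k$. This vector points out of $W$ along $M_0$ and into $W$ along $M_1$. The classes for the equivalence relation generated by direct bordisms form a commutative monoid $\Omega_n(X;\xi)$ under disjoint union.
\end{defi}

The possible normal vector fields form a convex set, so by homotopy extension their choice does not affect the existence of a direct bordism. Cylinders and gluing show that direct bordism is reflexive and transitive.

\begin{defi}\label{def:stable}
A \emph{stable $\xi$-structure} is a $(\xi\oplus\R^N)$-structure $(g,\Phi)$ for some $N\geq0$, taken up to homotopy of the isomorphism $\Phi$ and up to replacing $\Phi$ by $\Phi\oplus\id_\R$. Using stable structures throughout Definition~\ref{def:actual}, we obtain \emph{stable direct bordisms} and a monoid $\Omega_n^{\st}(X;\xi-\R^k)$.
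\end{defi}

Stable direct bordism is already an equivalence relation. Indeed, to reverse a stable direct bordism $(W,h,\Psi)$, replace $\Psi$ by $\Psi\oplus(-\id_\R)$ and reverse the normals. Each boundary structure changes by $-1$ on the plane spanned by the normal and the new line, and a rotation in this plane undoes the change.

We use the classical theorem in the following form; see \cite[Chapter~IV]{Rudyak98} and \cite[Theorem~A.2]{Ebert13}.

\begin{thm}[Pontryagin--Thom]\label{thm:PT}
The monoid $\Omega_n^{\st}(X;\xi-\R^k)$ is a group, and the Pontryagin--Thom construction is a natural isomorphism from it to $\pi_0(X^{\R^k-\xi})=\pi_{n-m}(X^{-\xi})$.
\end{thm}

Regarding a $\xi$-structure as a stable one defines a homomorphism
\[
\st\colon\Omega_n(X;\xi)\longrightarrow\Omega_n^{\st}(X;\xi-\R^k).
\]
It is natural, because a fiberwise isomorphism $\xi\to\xi'$ covering a map $X\to X'$ acts on both kinds of structure by composition. Theorem~\ref{thm:main} therefore amounts to the bijectivity of $\st$.

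\section{Proof of the theorem}\label{sec:proof}

\subsection{Cancelling a trivial line}\label{subsec:cancel}

Let $E$ and $F$ be vector bundles of rank $r\geq1$ over a manifold $V$, with $E$ smooth. Write $e=(0,1)$ for the standard section of $E\oplus\R$ or of $F\oplus\R$. An isomorphism $\Psi\colon E\oplus\R\to F\oplus\R$ determines the nowhere-zero section
\[
s_\Psi=\Psi^{-1}(e).
\]
A \emph{deformation} of a nowhere-zero section will mean a homotopy through such sections that is fixed on $\partial V$. The map $\GL_{r+1}(\R)\to\R^{r+1}\setminus\{0\}$, $A\mapsto A^{-1}e$, is a fiber bundle. Hence \emph{every deformation of $s_\Psi$ lifts to a homotopy of $\Psi$ that is fixed on $\partial V$}.

\begin{lemma}[General position]\label{lem:position}
Let $r\geq\dim V$, and let $s$ be a nowhere-zero section of $E\oplus\R$ with $s=e$ on $\partial V$. Then $s$ can be deformed to equal $e$ outside the interiors of finitely many disjoint closed disks in the interior of $V$. If $r>\dim V$, no disks are needed.
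\end{lemma}

\begin{proof}
Choose a metric on $E$. After normalizing and perturbing $s$, we may assume that it is a smooth section of the unit sphere bundle, transverse to the section $-e$. The set $Z=\{s=-e\}$ misses $\partial V$ and has codimension $r$. So it is finite, and it is empty if $r>\dim V$. Take disjoint disks around the points of $Z$, and a function $\rho\colon V\to[0,1]$ which is $0$ on $Z$ and $1$ outside the interiors of the disks. Then $(1-\theta\rho)s+\theta\rho e$, for $0\leq\theta\leq1$, is the required deformation.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $r>\dim V$, and let $\Psi\colon E\oplus\R\to F\oplus\R$ be an isomorphism of the form $\phi\oplus\id$ over $\partial V$. Then $\Psi$ is homotopic, relative to $\partial V$, to an isomorphism $\psi\oplus\id$.
\end{lemma}

\begin{proof}
Deform $s_\Psi$ to $e$ by Lemma~\ref{lem:position}, and lift the deformation. Now $\Psi(v,\lambda)=(\psi(v),\ell(v)+\lambda)$, where $\psi$ is an isomorphism and $\ell=0$ over $\partial V$. Scale $\ell$ to zero.
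\end{proof}

\subsection{Surjectivity, and injectivity for \texorpdfstring{$m\geq n+2$}{m at least n+2}}\label{subsec:reduce}

A stable $\xi$-structure on a closed $n$-manifold $M$ is represented by an isomorphism $TM\oplus\R^{k+N}\to g^*\xi\oplus\R^N$. Since $m>n$, Lemma~\ref{lem:cancel} removes the last $N$ lines one at a time. Thus $\st$ is surjective.

For injectivity, suppose that $(M_0,g_0,\phi_0)$ and $(M_1,g_1,\phi_1)$ have the same stable class. They are then joined by a stable direct bordism. For some $N\geq1$, its structure is represented by $h\colon W\to X$ and an isomorphism
\[
\Psi\colon TW\oplus\R^{k-1+N}\longrightarrow h^*\xi\oplus\R^N
\]
whose restriction to $M_i$ is homotopic to $\phi_i\oplus\id$. By homotopy extension, we may assume that the restriction equals $\phi_i\oplus\id$. Lemma~\ref{lem:cancel} lowers a positive $N$ by one, keeping this boundary condition, whenever $m+N-1>n+1$.

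If $m\geq n+2$, we reach $N=0$ and obtain a direct bordism $M_0\to M_1$. If $m=n+1$, we reach $N=1$, that is, an isomorphism
\begin{equation}\label{eq:critical}
\Psi\colon TW\oplus\R\longrightarrow h^*\xi\oplus\R,\qquad \Psi|_{M_i}=\phi_i\oplus\id.
\end{equation}

\subsection{Injectivity for \texorpdfstring{$m=n+1$}{m=n+1}: folding and cutting}\label{subsec:fold}

Write a section of $TW\oplus\R$ as $s=(c,t)$, where $c$ is a vector field and $t$ is a function.

\begin{defi}
A smooth section $s=(c,t)$ with $s=e$ on $\partial W$ is \emph{folded} if $dt(c)\neq0$ at every point where $t=0$.
\end{defi}

A folded section is nowhere zero. Its \emph{fold} $\Sigma=\{t=0\}$ is a closed hypersurface in the interior of $W$, and $c$ is transverse to it. The fold divides $W$ into the two manifolds $W_\pm=\{\pm t\geq0\}$, with $\partial W\subset W_+$.

\begin{lemma}[Folding]\label{lem:fold}
Every nowhere-zero section $s$ of $TW\oplus\R$ with $s=e$ on $\partial W$ can be deformed to a folded section.
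\end{lemma}

\begin{proof}
By Lemma~\ref{lem:position}, we may assume that $s=e$ outside the interiors of some disjoint disks, and work in one disk at a time. In coordinates, $s$ is a map
\[
(D,\partial D)\longrightarrow(\R^{n+2}\setminus\{0\},e),
\]
where $D\subset\R^{n+1}$ is the unit disk. By Hopf's theorem \cite[\S7]{Milnor65}, such a map is determined up to deformation by its degree. So it is enough to find, in each degree, a folded section over $D$ that equals $e$ near $\partial D$.

Choose a smooth function $\tau\colon[0,1]\to[-1,1]$ which is $-1$ near $0$, is $1$ near $1$, vanishes only at $1/2$, and has $\tau'(1/2)>0$. Put
\[
b_\pm(x)=\bigl((1-\tau(|x|)^2)\,x,\ \pm\tau(|x|)\bigr),\qquad x\in D.
\]
Then $b_\pm$ equals $\pm e$ near $\partial D$ and $\mp e$ near the origin. Its last coordinate vanishes exactly on the sphere $|x|=1/2$, where $c=x$ and $dt(c)\neq0$. For a fixed unit vector $v\in\R^{n+1}$, each of $b_+$ and $b_-$ meets the ray through $(v,0)$ only at $x=v/2$, and does so transversally. The two intersections have opposite signs, because $b_-$ is $b_+$ followed by a reflection fixing the ray.

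Start with the constant section $e$. On $p\geq1$ small disjoint round disks in the interior of $D$, replace it by translated and rescaled copies of $b_+$. The new section equals $-e$ on a nonempty open set. On $q\geq0$ small disjoint round disks in that set, replace it by copies of $b_-$. The result is folded. Counting intersections with the ray shows that its degree is $p-q$, up to a fixed sign, and every integer has this form.
\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
Let $\Psi$ be as in \eqref{eq:critical}, and suppose that $s_\Psi=(c,t)$ is folded. Then $\Sigma$, $W_+$ and $W_-$ have $\xi$-structures for which
\[
W_+\colon M_0\to M_1\sqcup\Sigma\qquad\text{and}\qquad W_-\colon\varnothing\to\Sigma
\]
are direct bordisms.
\end{lemma}

\begin{proof}
Choose a Riemannian metric on $W$ for which $c$ is orthogonal to $\Sigma$. Let $\Pi\colon TW\oplus\R\to h^*\xi$ be the first component of $\Psi$. Its kernel is spanned by $(c,t)$. Over $W_\pm$ define
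\begin{equation}\label{eq:psi}
\psi_\pm\colon TW_\pm\longrightarrow h^*\xi,\qquad
\psi_\pm(v)=\Pi\bigl(v,\mp\langle c,v\rangle\bigr).
\end{equation}
Suppose that $\psi_\pm(v)=0$ with $v\neq0$. Then $(v,\mp\langle c,v\rangle)=\lambda(c,t)$ for some $\lambda\neq0$, whence $\pm t=-|c|^2$. Since $\pm t\geq0$ on $W_\pm$, this forces $(c,t)=0$, which is impossible. The ranks agree, so $\psi_\pm$ is an isomorphism and $(h,\psi_\pm)$ is a $\xi$-structure on $W_\pm$.

On $M_i$ we have $c=0$, so $\psi_+=\phi_i$ there. On $\Sigma$ we have $c\perp T\Sigma$ and $\Pi(c,0)=0$, so
\[
\psi_\pm(u)=\Pi(u,0)\quad\text{for }u\in T\Sigma,\qquad
\psi_\pm(c)=\mp|c|^2\,\Pi(e).
\]
Thus $\psi_+$ and $\psi_-$ agree on $T\Sigma$ and are opposite on the normal line. The inward unit normals of $W_+$ and $W_-$ along $\Sigma$ are also opposite. Hence the two pieces, each with its inward normal, induce the same $\xi$-structure on $\Sigma$.
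\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:zigzag}(a)]
Section~\ref{subsec:reduce} proves that $\st$ is surjective, and it proves Proposition~\ref{prop:zigzag}(a) with $\Sigma=\varnothing$ when $m\geq n+2$. When $m=n+1$, take $\Psi$ as in \eqref{eq:critical}. Deform $s_\Psi$ to a folded section by Lemma~\ref{lem:fold}, and lift the deformation to $\Psi$. Lemma~\ref{lem:cut} now gives the two direct bordisms. In either case
\[
[M_0]=[M_1]+[\Sigma]=[M_1]\quad\text{in }\Omega_n(X;\xi).
\]
So $\st$ is injective, and Theorem~\ref{thm:PT} completes the proof.
\end{proof}

\section{When one direct bordism suffices}\label{sec:single}

To obtain a single direct bordism, we choose the fold so that $W_-$ is a thickened graph. We then exchange $W_-$ for its complement in a union of tori.

\begin{proof}[Proof of Proposition~\ref{prop:zigzag}(b)]
By Section~\ref{subsec:reduce}, we may assume that $m=n+1$ and that $\Psi$ is as in \eqref{eq:critical}. If $n=0$, then $TW$ and $h^*\xi$ are line bundles, and $\Lambda^2\Psi$ is an isomorphism $TW\to h^*\xi$ extending $\phi_0$ and $\phi_1$. Assume from now on that $n\geq2$.

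We use different models in the proof of Lemma~\ref{lem:fold}. Let $K$ be a smooth compact regular neighborhood of a finite graph in the interior of $D$. Choose a smooth function $f\colon D\to\R$ which equals $1$ near $\partial D$, has $0$ as a regular value, satisfies $K=\{f\leq0\}$, and is Morse on $K$. The section $(\nabla f,f)$ is folded. It meets the ray through $-e$ exactly at the critical points of $f$ in $K$. Up to a fixed sign, its degree is therefore $\sum(-1)^{\mathrm{index}}=\chi(K)$. Every integer is the Euler characteristic of a graph in $D$. So we may assume that $s_\Psi=(c,t)$ is folded and that $W_-$ is a disjoint union of such pieces $K$, each lying in its own disk $D$. By Lemma~\ref{lem:cut}, it remains to find direct bordisms $\partial K\to\varnothing$, which we can then glue to $W_+$.

Trivialize $TD$ by the coordinates, and choose a trivialization of $h^*\xi$ over $D$. Then $\Psi$ and $\psi_-$ become maps $D\to\GL_{n+2}(\R)$ and $K\to\GL_{n+1}(\R)$. We claim that $\psi_-$ is homotopic to a constant. For $0\leq\theta\leq1$, consider the endomorphisms
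\[
A_\theta(v,\lambda)=\bigl(v+\theta\lambda c,\ \theta\langle c,v\rangle+(\theta t+\theta-1)\lambda\bigr)
\]
of $TK\oplus\R$. Their determinants $\theta t+\theta-1-\theta^2|c|^2$ are negative, because $t\leq0$ and $(c,t)\neq0$. The map $\Psi A_1$ fixes $e$ and is block triangular with diagonal blocks $\psi_-$ and $\id$. Hence
\[
\psi_-\oplus\id\simeq\Psi A_1\simeq\Psi A_0=\Psi\circ(\id\oplus(-1)).
\]
The last map extends over $D$, so it is homotopic to a constant. For $n\geq2$, the inclusion $\GL_{n+1}(\R)\to\GL_{n+2}(\R)$ is bijective on $\pi_0$ and $\pi_1$. As $K$ is homotopy equivalent to a graph, the claim follows.

Now regard $D$ as a coordinate disk in a flat torus $P$ of dimension $n+1$, and extend $h|_D$ over $P$ by a retraction $P\to D$. The trivializations of $TD$ and $h^*\xi$ extend over $P$. By the claim and homotopy extension, $\psi_-$ extends to a map $P\to\GL_{n+1}(\R)$. So the $\xi$-structure of $K$ extends over $P$. The inward normal of $K$ is the outward normal of $P\setminus\operatorname{int}K$, and therefore $P\setminus\operatorname{int}K$ is a direct bordism $\partial K\to\varnothing$.

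We have shown that, for $(n,m)\neq(1,2)$, a direct bordism $M_0\to M_1$ exists exactly when the stable classes of $M_0$ and $M_1$ agree. This is an equivalence relation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS14}
Marcel B\"okstedt and Anne Marie Svane.
\newblock A geometric interpretation of the homotopy groups of the cobordism category.
\newblock \emph{Algebr. Geom. Topol.}, 14(3):1649--1676, 2014.

\bibitem{Cannas10}
Ana Cannas da Silva.
\newblock Fold-forms for four-folds.
\newblock \emph{J. Symplectic Geom.}, 8(2):189--203, 2010. arXiv:0909.4067.

\bibitem{CGW00}
Ana Cannas da Silva, Victor Guillemin, and Christopher Woodward.
\newblock On the unfolding of folded symplectic structures.
\newblock \emph{Math. Res. Lett.}, 7(1):35--53, 2000.

\bibitem{Ebert13}
Johannes Ebert.
\newblock A vanishing theorem for characteristic classes of odd-dimensional manifold bundles.
\newblock \emph{J. Reine Angew. Math.}, 684:1--29, 2013.

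\bibitem{Eliashberg70}
Yakov Eliashberg.
\newblock On singularities of folding type.
\newblock \emph{Math. USSR-Izv.}, 4(5):1119--1134, 1970.

\bibitem{GMTW09}
S\o ren Galatius, Ib Madsen, Ulrike Tillmann, and Michael Weiss.
\newblock The homotopy type of the cobordism category.
\newblock \emph{Acta Math.}, 202(2):195--239, 2009.

\bibitem{Kuroda26}
Naoki Kuroda.
\newblock A refinement of the Pontryagin--Thom theorem and its applications.
\newblock arXiv:2602.16270, 2026.

\bibitem{Milnor65}
John W. Milnor.
\newblock \emph{Topology from the Differentiable Viewpoint}.
\newblock University Press of Virginia, 1965.

\bibitem{Reinhart63}
Bruce L. Reinhart.
\newblock Cobordism and the Euler number.
\newblock \emph{Topology}, 2:173--177, 1963.

\bibitem{Rudyak98}
Yuli B. Rudyak.
\newblock \emph{On Thom Spectra, Orientability, and Cobordism}.
\newblock Springer Monographs in Mathematics. Springer-Verlag, 1998.

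\bibitem{Thom54}
Ren\'e Thom.
\newblock Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables.
\newblock \emph{Comment. Math. Helv.}, 28:17--86, 1954.

\end{thebibliography}
\end{document}
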